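\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Teich}{Teich}

\title{Optimal discrete harmonic maps via Lagrange multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lam proved that minimizing the Dirichlet energy of a weighted cell decomposition, over all hyperbolic structures and all realizations in a homotopy class, produces a weighted Delaunay decomposition, and that every weighted Delaunay decomposition arises in this way. We give a short proof, using the side lengths and angles of the faces as variables. The dual polyhedral surface and the vertex weights turn out to be the Lagrange multipliers of the conditions that the faces close up and fit together.
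\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g>1$. The hyperbolic metric of a conformal structure on $S$ is singled out by a variational principle: among all hyperbolic targets, it receives the harmonic map of least energy in the homotopy class of the identity. The same principle can be applied with a weighted graph in place of the conformal structure.

Fix a cell decomposition $\mathcal{T}=(V,E,F)$ of $S$ and edge weights $c:E\to\mathbb{R}_{>0}$. A \emph{geodesic realization} in a hyperbolic surface $(S,h)$ is a map $f$ of the 1-skeleton to $S$ that is homotopic to the inclusion and sends each edge $ij$ to a geodesic, whose length we denote by $\ell_{ij}$. It is a \emph{geodesic decomposition} if it extends to a homeomorphism of $S$. Its Dirichlet energy is
\[
D_c(f)=\frac12\sum_{ij\in E}c_{ij}\ell_{ij}^2 .
\]
Colin de Verdi\`ere \cite{CdV} showed that for each $h$ the energy has a unique minimizer, the \emph{discrete harmonic map}. Kajigaya and Tanaka \cite{KT} showed that the energy of this map is least at a unique point of the Teichm\"uller space, the \emph{optimal} hyperbolic structure. Lam \cite{Lam} characterized the optimum in terms of weighted Delaunay decompositions (Definition \ref{def:delaunay}), after treating the torus in \cite{LamTorus}. The purpose of this note is to give a simpler proof of that characterization.

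\begin{theorem}[Lam]\label{thm:main}
Let $\mathcal{T}$ be a cell decomposition of $S$.
\begin{enumerate}[(i)]
\item Let $c$ be positive edge weights and let $f$ be the discrete harmonic map at the optimal hyperbolic structure. Suppose that $f$ is a geodesic decomposition, as is automatic when $\mathcal{T}$ is a simplicial triangulation or its 1-skeleton lifts to a 3-connected graph on the universal cover. Then $f$ is a weighted Delaunay decomposition, and its induced edge weights are $c$.
\item Conversely, let $f$ be a weighted Delaunay decomposition of $(S,h)$ with induced edge weights $c$. Then $h$ is the optimal hyperbolic structure for $c$, and $f$ is the discrete harmonic map.
\end{enumerate}
\end{theorem}

The embedding property in (i) is also used in \cite{Lam}, where it is quoted from \cite{CdV}. We make it explicit because it fails for degenerate cell decompositions: for instance, an edge ending at a vertex of valence one collapses to a point. It is part of the conclusion, so (i) covers every case in which the conclusion can hold.

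Lam's proof integrates a discrete harmonic map to a dual surface in Minkowski space, which is equivariant only up to a cocycle. A computation along the boundary of a fundamental polygon and Goldman's formula \cite{Goldman} identify this cocycle with the Weil--Petersson symplectic gradient of the energy. Fillastre and Prosanov \cite{FP} obtain a similar gradient formula for a total length function.

Our proof uses neither cohomology nor the symplectic form. We minimize $D_c$ as a function of the side lengths and angles of the faces, subject to two kinds of constraints: each face closes up, and the angles at each vertex add up to $2\pi$. The multiplier of a face is a vector in Minkowski space, the multiplier of a vertex is a number, and the multiplier equations are exactly the local form of the weighted Delaunay condition. Both directions of the theorem follow from this observation. The only outside results are those on existence, uniqueness and embedding that also underlie \cite{Lam}. They are stated in Theorem \ref{thm:known}.

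The tools are not new. The linearized closing condition of a hyperbolic polygon appears in the work of Schlenker \cite{Schlenker} and Schlenker and Souam \cite{SS}, and we derive it in the manner of Porti \cite[Lemma 8]{Porti}. Schlenker and Porti used it to solve isoperimetric problems for a single polygon. Gendulphe \cite{Gendulphe} studied an extremal problem on surfaces through polygons subject to gluing constraints. The passage from local to global convexity in Section \ref{sec:delaunay} is Delaunay's classical argument \cite{Delaunay}. What we add is the identification of Lam's dual surface and vertex weights with the multipliers.

\section{Minkowski space and hyperbolic polygons}

\subsection{The hyperboloid and its isometries}
We write $\mathbb{R}^{2,1}$ for $\mathbb{R}^3$ with the form $\langle x,y\rangle=x_1y_1+x_2y_2-x_3y_3$, and put $\|v\|=\sqrt{\langle v,v\rangle}$ for space-like $v$. The hyperbolic plane is $\mathbb{H}^2=\{x:\langle x,x\rangle=-1,\ x_3>0\}$. The cross product is defined by $\langle x\times y,z\rangle=\det(x,y,z)$.

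Let $R(v)\in SO^+(2,1)$ be the exponential of the linear map $y\mapsto v\times y$. Then $R$ is a diffeomorphism from a neighbourhood of $0\in\mathbb{R}^{2,1}$ onto a neighbourhood of the identity. For $x\in\mathbb{H}^2$, the isometry $R(sx)$ is the counterclockwise rotation by $s$ about $x$. For a unit space-like vector $n$, the isometry $R(sn)$ is the translation by $s$ along the geodesic $\langle n,\cdot\rangle=0$, oriented so that $\langle n,\cdot\rangle>0$ on its left. By invariance it suffices to check these two facts for $x=(0,0,1)$ and $n=(0,1,0)$.

\begin{lemma}\label{lem:bounded}
If $v\neq0$ and $\langle v,\cdot\rangle$ is bounded above on $\mathbb{H}^2$, then it is negative on $\mathbb{H}^2$. In particular, $\langle v,\cdot\rangle$ is bounded on $\mathbb{H}^2$ only if $v=0$.
\end{lemma}

\begin{proof}
Write $v=(v',v_3)$ and $x=(e\sinh r,\cosh r)$, with $e\in\mathbb{R}^2$ a unit vector and $r\ge0$. Then $\langle v,x\rangle=(v'\cdot e)\sinh r-v_3\cosh r$. An upper bound forces $|v'|\le v_3$. Hence $v_3>0$ and $\langle v,x\rangle\le v_3(\sinh r-\cosh r)<0$. For the last claim, apply this to $v$ and $-v$.
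\end{proof}

\subsection{Lengths and angles as variables}\label{sec:variables}
Let $f$ be a geodesic decomposition of $(S,h)$ whose faces lift to convex polygons. The lift is a tiling $(\tilde V,\tilde E,\tilde F)$ of $\mathbb{H}^2$, invariant under the holonomy $\rho:\pi_1(S)\to SO^+(2,1)$. We write $f_i\in\mathbb{H}^2$ for the position of a vertex $i$, regard each face $\phi$ as a closed polygon, and write $\theta_i^\phi$ for its interior angle at $i$. An oriented edge $ij$ has a left face $(ij,l)$, a right face $(ij,r)$ and a unit normal $n_{ij}=-n_{ji}$, with $\langle n_{ij},\cdot\rangle>0$ on its left.

Let $C$ be the set of corners $(i,\phi)$ modulo $\pi_1(S)$. We identify functions on $V,E,F,C$ with invariant functions on the tiling, and we fix one lift of each face in $F$.

Now let $(\ell,\theta)\in\mathbb{R}^E\times\mathbb{R}^C$ vary freely near the \emph{base point} given by $f$. For each face $\phi\in F$, fix a unit tangent vector $\xi$ at one of its vertices, pointing along $\partial\phi$ in the counterclockwise direction. Starting from $\xi$, carry out the instruction
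\[
\text{``advance by $\ell_{ij}$, then turn left by $\pi-\theta_j^\phi$''}
\]
for the successive sides $ij$ of $\phi$. The walk ends at the unit tangent vector $R(m_\phi)\xi$ for a unique small $m_\phi\in\mathbb{R}^{2,1}$, which depends smoothly on $(\ell,\theta)$. Put $\Theta_i=\sum_{\phi\ni i}\theta_i^\phi$ and consider the constraints
\begin{equation}\label{eq:constraints}
m_\phi=0\quad(\phi\in F),\qquad\qquad \Theta_i=2\pi\quad(i\in V).
\end{equation}

The lengths and angles of any small deformation of $(h,f)$ satisfy \eqref{eq:constraints}. Conversely, suppose that $(\ell,\theta)$ is near the base point and satisfies \eqref{eq:constraints}. Then each walk closes up to a polygon, which is simple because it is close to $\phi$. These polygons have matching side lengths and total angle $2\pi$ at each vertex. Gluing them according to $\mathcal{T}$ gives a hyperbolic structure on $S$ and a geodesic decomposition with edge lengths $\ell$.

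\begin{proposition}\label{prop:closing}
At the base point, with the sides of $\phi$ oriented counterclockwise,
\[
dm_\phi=\sum_{ij\subset\partial\phi}n_{ij}\,d\ell_{ij}-\sum_{i\in\phi}f_i\,d\theta_i^\phi .
\]
\end{proposition}

\begin{proof}
Lengthening the side $ij$ by $s$ moves the rest of the walk by the translation $R(sn_{ij})$. Increasing the angle at $i$ by $s$ moves the rest of the walk by the rotation $R(-sf_i)$. This gives the partial derivatives. If two sides of $\phi$ cover the same edge of $\mathcal{T}$, their contributions add by the chain rule.
\end{proof}

\section{Weighted Delaunay decomposition}\label{sec:delaunay}

\subsection{Definition}
We use \cite[Definition 3.2]{Lam}, with the convexity of the dual surface written as an inequality. A map $f^\dagger:\tilde F\to\mathbb{R}^{2,1}$ is \emph{equivariant} if $f^\dagger_{\gamma(\phi)}=\rho_\gamma f^\dagger_\phi$ for all $\gamma\in\pi_1(S)$.

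\begin{definition}\label{def:delaunay}
A geodesic decomposition $f$ with convex faces is a weighted Delaunay decomposition, with vertex weights $\delta:V\to\mathbb{R}_{>0}$, if there is an equivariant $f^\dagger:\tilde F\to\mathbb{R}^{2,1}$ such that for all $\phi\in\tilde F$ and $i\in\tilde V$
\begin{equation}\label{eq:global}
\langle f^\dagger_\phi,f_i\rangle\le-\delta_i,\qquad\text{with equality if and only if } i\in\phi .
\end{equation}
Its induced edge weights are $c_{ij}=\|f^\dagger_{ij,l}-f^\dagger_{ij,r}\|/\ell_{ij}$.
\end{definition}

Condition \eqref{eq:global} says that the points $f_i/\delta_i$ with $i\in\phi$ lie on the plane $\langle f^\dagger_\phi,\cdot\rangle=-1$, and that all the others lie strictly beyond it. Thus the points $f_i/\delta_i$ span a convex polyhedral surface with the combinatorics of the tiling. Its polar dual is the convex polyhedral surface with vertices $f^\dagger_\phi$, whose face dual to $i$ lies in the plane $\langle\cdot,f_i\rangle=-\delta_i$. For $\delta\equiv1$ this is the empty disk condition.

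\subsection{A local criterion}
Neither the inequality in \eqref{eq:global} nor the positivity of $\delta$ has to be checked separately.

\begin{proposition}\label{prop:local}
Let $f$ be a geodesic decomposition with convex faces and let $c:E\to\mathbb{R}_{>0}$. Then $f$ is a weighted Delaunay decomposition with induced edge weights $c$ if and only if there are an equivariant $f^\dagger:\tilde F\to\mathbb{R}^{2,1}$ and a function $\delta:V\to\mathbb{R}$ such that
\begin{align}
\langle f^\dagger_\phi,f_i\rangle&=-\delta_i&&\text{for every corner }(i,\phi),\label{eq:corner}\\
\langle f^\dagger_{ij,l}-f^\dagger_{ij,r},n_{ij}\rangle&=c_{ij}\ell_{ij}&&\text{for every edge }ij.\label{eq:edge}
\end{align}
\end{proposition}

\begin{proof}
Whenever \eqref{eq:corner} holds, $f^\dagger_{ij,l}-f^\dagger_{ij,r}$ is orthogonal to $f_i$ and $f_j$. Hence
\begin{equation}\label{eq:jump}
f^\dagger_{ij,l}-f^\dagger_{ij,r}=a_{ij}n_{ij},
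\end{equation}
where $a_{ij}$ is the left-hand side of \eqref{eq:edge}.

Suppose that $f$ is weighted Delaunay with induced edge weights $c$. Then \eqref{eq:corner} holds. Choose a vertex $k$ of $(ij,l)$ with $\langle n_{ij},f_k\rangle>0$. It is not a vertex of the convex face $(ij,r)$, so pairing \eqref{eq:jump} with $f_k$ and using \eqref{eq:global} gives $a_{ij}>0$. Therefore $a_{ij}=\|f^\dagger_{ij,l}-f^\dagger_{ij,r}\|=c_{ij}\ell_{ij}$.

Conversely, assume \eqref{eq:corner} and \eqref{eq:edge}, so that $a_{ij}=c_{ij}\ell_{ij}>0$. Define $u:\mathbb{H}^2\to\mathbb{R}$ by $u(x)=\langle f^\dagger_\phi,x\rangle$ for $x\in\phi$. By \eqref{eq:jump}, $u$ is well defined and continuous. It is $\rho$-invariant, hence bounded. We claim that
\begin{equation}\label{eq:support}
\langle f^\dagger_\phi,x\rangle<u(x)\qquad\text{for }x\notin\phi .
\end{equation}
Join a generic interior point of $\phi$ to $x$ by a geodesic segment, which then meets no vertex except possibly $x$. Each time the segment crosses an edge from a face $\psi$ into a face $\psi'$, the point $x$ lies strictly on the $\psi'$ side of the line through that edge. So $\langle f^\dagger_{\psi'}-f^\dagger_\psi,x\rangle>0$ by \eqref{eq:jump}. There is at least one crossing, and summing over the crossings proves the claim. Taking $x=f_i$ gives \eqref{eq:global}.

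It remains to see that $\delta>0$. Each function $\langle f^\dagger_\phi,\cdot\rangle$ is at most $u$ and thus bounded above. By Lemma \ref{lem:bounded} it is either identically zero or everywhere negative. Hence $u\le0$, and then \eqref{eq:support} rules out the first alternative. So $\delta_i=-u(f_i)>0$. Finally, the induced edge weights are $a_{ij}/\ell_{ij}=c_{ij}$.
\end{proof}

\section{Critical points of energy}

\subsection{Existence, uniqueness and embedding}
We quote the following results.

\begin{theorem}\label{thm:known}
Let $\mathcal{T}$ be a cell decomposition of $S$ with positive edge weights $c$.
\begin{enumerate}[(a)]
\item For each hyperbolic metric $h$, the energy $D_c$ has exactly one critical point $f^h$ among the geodesic realizations. It is the minimum, and it varies smoothly along smooth paths of metrics.
\item The function $h\mapsto D_c(f^h)$ has exactly one critical point on $\Teich(S)$, and it is the minimum.
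\item If $\mathcal{T}$ is a simplicial triangulation, or if its 1-skeleton lifts to a 3-connected graph on the universal cover, then $f^h$ is a geodesic decomposition.
\end{enumerate}
\end{theorem}

For (a), see \cite[Th\'eor\`eme 1]{CdV} and \cite[Theorem 2.1 and Proposition 2.2]{KT}. Part (b) holds because the function is proper and strictly convex along Weil--Petersson geodesics \cite[Theorems 2.3 and 2.5]{KT}, and such geodesics join any two points \cite[Corollary 5.6]{Wolpert}. For triangulations, (c) is \cite[Th\'eor\`eme 2]{CdV}; see also \cite[Theorem 1.6]{LWZ}. The 3-connected case is proved in the preprint \cite[Section 2.2 and Appendix]{LL}. Part (c) serves only to justify the word ``automatic'' in Theorem \ref{thm:main}.

\subsection{Variation of lengths and angles}
We return to the setting of Section \ref{sec:variables} and regard $D_c$ as a function of $(\ell,\theta)$.

\begin{proposition}\label{prop:multipliers}
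Let $f^\dagger:\tilde F\to\mathbb{R}^{2,1}$ be equivariant, let $\delta:V\to\mathbb{R}$ and let $\lambda\in\mathbb{R}$. Then
\begin{equation}\label{eq:lagrange}
\lambda\,dD_c=\sum_{\phi\in F}\langle f^\dagger_\phi,dm_\phi\rangle-\sum_{i\in V}\delta_i\,d\Theta_i
\end{equation}
holds at the base point if and only if \eqref{eq:corner} and \eqref{eq:edge} hold with $\lambda c$ in place of $c$.
\end{proposition}

\begin{proof}
Each edge occurs on the boundaries of the faces once in each direction, and the pairings $\langle f^\dagger_\phi,n_{ij}\rangle$ are invariant under deck transformations. By Proposition \ref{prop:closing}, the right-hand side of \eqref{eq:lagrange} therefore equals
\[
\sum_{ij\in E}\langle f^\dagger_{ij,l}-f^\dagger_{ij,r},n_{ij}\rangle\,d\ell_{ij}
-\sum_{(i,\phi)\in C}\bigl(\langle f^\dagger_\phi,f_i\rangle+\delta_i\bigr)\,d\theta_i^\phi .
\]
Compare coefficients with $dD_c=\sum_{ij\in E}c_{ij}\ell_{ij}\,d\ell_{ij}$.
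\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Varying a single vertex $i$ gives $\sum_jc_{ij}\ell_{ij}U_{ij}=0$, where $U_{ij}$ is the unit tangent vector of the edge $ij$ at $f_i$. So no angle exceeds $\pi$, and the faces of $f$ are convex. Take $f$ as the base point.

Every nearby solution of \eqref{eq:constraints} is a geodesic decomposition of some hyperbolic structure on $S$, so its energy is at least $D_c(f)$. It follows that the map
\[
(D_c,m,\Theta):(\ell,\theta)\longmapsto\bigl(D_c,(m_\phi)_{\phi\in F},(\Theta_i)_{i\in V}\bigr)
\]
is not a submersion at the base point, since otherwise it would take the value $(D_c(f)-\varepsilon,0,2\pi)$ nearby for small $\varepsilon>0$. Its differentials thus satisfy a linear relation \eqref{eq:lagrange}, with $\lambda\in\mathbb{R}$, $f^\dagger_\phi\in\mathbb{R}^{2,1}$ and $\delta_i\in\mathbb{R}$ not all zero. Extend $f^\dagger$ equivariantly from the chosen lifts to $\tilde F$, on which $\pi_1(S)$ acts freely.

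Suppose that $\lambda=0$. By Proposition \ref{prop:multipliers} and \eqref{eq:jump}, $f^\dagger$ is then a constant vector $v$. The function $\langle v,\cdot\rangle$ is $\rho$-invariant and hence bounded on $\mathbb{H}^2$. So $v=0$ by Lemma \ref{lem:bounded}, and $\delta=0$ by \eqref{eq:corner}, a contradiction.

We may therefore rescale so that $\lambda=1$. Then \eqref{eq:corner} and \eqref{eq:edge} hold, and Proposition \ref{prop:local} shows that $f$ is a weighted Delaunay decomposition with induced edge weights $c$.

(ii) By the first part of the proof of Proposition \ref{prop:local}, the weights $c$ are positive and \eqref{eq:corner} and \eqref{eq:edge} hold. So \eqref{eq:lagrange} holds with $\lambda=1$. Along any smooth deformation $(h_t,f_t)$ of $(h,f)$, the functions $m_\phi$ and $\Theta_i$ are constant for small $t$. Hence
\[
\frac{d}{dt}D_c(f_t)\Big|_{t=0}=0 .
\]
Taking $h_t=h$ gives $f=f^h$ by Theorem \ref{thm:known}(a). Taking $h_t$ arbitrary and $f_t=f^{h_t}$ then shows that $h$ is a critical point of the energy on $\Teich(S)$. By Theorem \ref{thm:known}(b), it is the optimal structure.
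\end{proof}

\section{Variants of Dirichlet energy}

The argument uses the form of the energy only through its differential. It therefore also gives the extension in \cite[Section 5]{Lam} to energies
\[
\tilde D(f)=\sum_{ij\in E}w_{ij}(\ell_{ij}),
\]
where each $w_{ij}$ is smooth with $w_{ij}'>0$ on $(0,\infty)$.

\begin{proposition}
If a geodesic decomposition $f$ of $(S,h)$ minimizes $\tilde D$ over all hyperbolic structures and geodesic realizations, then it is a weighted Delaunay decomposition with $\|f^\dagger_{ij,l}-f^\dagger_{ij,r}\|=w'_{ij}(\ell_{ij})$ for every edge. Conversely, a weighted Delaunay decomposition with these dual edge lengths is a critical point of $\tilde D$.
\end{proposition}

\begin{proof}
Put $c_{ij}=w'_{ij}(\ell_{ij})/\ell_{ij}$, evaluated at $f$. Then $d\tilde D=dD_c$ at the base point. The proof of Theorem \ref{thm:main}(i) applies with $\tilde D$ in place of $D_c$, and so does the proof of (ii) up to the vanishing of the derivative.
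\end{proof}

For general $w_{ij}$ we make no claim that a critical point is a minimum.

\end{document}
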